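\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cU{{\mathcal U}}
\newcommand\E{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Integral Forms of the Manickam--Mikl\'{o}s--Singhi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Manickam--Mikl\'{o}s--Singhi conjecture, which was proved recently, is equivalent to the statement that for $n \geq 4k$, every $k$-uniform hypergraph on $n$ vertices with more than $\binom{n-1}{k}$ edges has a perfect fractional matching. We prove two integral strengthenings. First, if $n \geq Ck$ for an absolute constant $C$ and $k \mid n\lambda$, then $\binom{n-1}{k}+\lambda$ edges force a spanning $\lambda$-regular subhypergraph. This is sharp for every $\lambda \geq 1$. Second, for all but finitely many pairs with $n \geq 4k$, any family of more than $\binom{n-1}{k}$ edges includes $n$ edges, with repetition allowed, that cover each vertex exactly $k$ times.
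\end{abstract}

\section{Introduction}
\label{sec:intro}

The following conjecture of Manickam, Mikl\'{o}s, and Singhi \cite{mm, ms} dates from 1988.
\begin{conjecture}
\label{conj:MMS}
If $n \geq 4k$ and $x_1+\cdots+x_n \geq 0$, then at least $\binom{n-1}{k-1}$ of the $k$-element sets $S \subset [n]$ satisfy $x(S):=\sum_{i \in S}x_i \geq 0$.
\end{conjecture}
As in the Erd\H{o}s--Ko--Rado theorem \cite{ekr}, the bound is attained by a star. When $k \mid n$, it has an explanation in which real numbers play no part. Call a family of $k$-element subsets of $[n]$ a \emph{$k$-graph}, and call it a \emph{$\lambda$-factor} if every vertex lies in exactly $\lambda$ of its edges. If edges may be repeated, we speak of a \emph{$\lambda$-multifactor}. For $k \mid n$, Baranyai's theorem \cite{baranyai} partitions the complete $k$-graph into $\binom{n-1}{k-1}$ perfect matchings. Hence any $m \leq \binom{n-1}{k-1}$ edges lie in an $m$-factor, whose complement is again a factor. The sets with negative sum contain no nonempty multifactor, and the bound follows.

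When $k \nmid n$, progress came by other routes. Alon, Huang, and Sudakov \cite{ahs} treated $n \geq 33k^2$, and recorded Ruci\'{n}ski's observation that the conjecture is equivalent to a statement about perfect fractional matchings. Chowdhury, Sarkis, and Shahriari \cite{css} reached $n \geq 8k^2$ using eigenvalues, and Pokrovskiy \cite{pokrovskiy} reached $n \geq 10^{46}k$. In 2026 the conjecture was proved by Fan and Chen \cite{fc}, by Iarovikova, Kupavskii, and Tian \cite{ikt}, and by Wen and Lv \cite{wl}. The range has since been extended to $n>10k/3$ \cite{sharp}.

These results are fractional. Our first theorem shows that the integral explanation is itself valid without the hypothesis $k \mid n$. Call an integer $m$ \emph{admissible} if $0 \leq m \leq \binom{n-1}{k-1}$ and $k \mid nm$. Both conditions are necessary for an $m$-factor to exist.

\begin{theorem}
\label{thm:factor}
There is an absolute constant $C$ such that, for $n \geq Ck$ and admissible $m$, every $k$-graph on $[n]$ with at most $m$ edges is contained in an $m$-factor. Equivalently, for admissible $\lambda$, every $k$-graph on $[n]$ with at least $\binom{n-1}{k}+\lambda$ edges contains a $\lambda$-factor.
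\end{theorem}

The bound is sharp for every $\lambda \geq 1$, because a $k$-graph with one edge fewer can have a vertex of degree $\lambda-1$. For comparison, Glebov, Person, and Weps \cite{gpw} studied the number of edges that forces one particular $k$-factor, the tight Hamilton cycle, when $k$ is fixed and $n$ is large. Here $k$ may be linear in $n$ and the degree is arbitrary.

If repeated edges are allowed, we reach the constant in Conjecture~\ref{conj:MMS}.

\begin{theorem}
\label{thm:four}
There is an absolute constant $n_0$ such that, for $n \geq \max\{4k,n_0\}$, every $k$-graph on $[n]$ with more than $\binom{n-1}{k}$ edges contains a $k$-multifactor.
\end{theorem}

Conjecture~\ref{conj:MMS} is equivalent to the existence of a multifactor of \emph{some} positive degree. Theorem~\ref{thm:four} provides one with only $n$ edges. It also gives the least possible degree $k/g$, where $g=\gcd(n,k)$, for all but finitely many ratios $n/k \geq 4$. Indeed, by averaging, some partition of $[n]$ into blocks of size $g$ has more than $\binom{n/g-1}{k/g}$ edges that are unions of blocks, and the theorem applies to the blocks once $n/g \geq n_0$.

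The proof of Theorem~\ref{thm:factor} also yields a stronger inequality for the sums themselves. Write $z_+=\max\{z,0\}$ and $z_-=\max\{-z,0\}$.

\begin{theorem}
\label{thm:sums}
If $n \geq Ck$ and $x_1+\cdots+x_n=1$, then $\sum_{|S|=k}\min\{x(S)_+,1\} \geq \binom{n-1}{k-1}$.
\end{theorem}

Our constant $C$ is large. We do not enlarge the known range of the Manickam--Mikl\'{o}s--Singhi bound, and we leave open the conjecture of Ahlswede and Khachatrian \cite{ak} on the exact minimum for all $n$ and $k$. The proof of Theorem~\ref{thm:factor} uses none of the recent proofs of Conjecture~\ref{conj:MMS}. The proof of Theorem~\ref{thm:four} adapts the estimates of \cite{ikt}.

\section{Kneser Matrices}
\label{sec:kneser}

The case $k=1$ is trivial, so let $k \geq 2$. Put
\[
p=\frac kn,\quad D=\binom{n-1}{k-1},\quad D'=\binom{n-k-1}{k-1},\quad L=10^{10}k^3,\quad \theta=\frac1{200},\quad \gamma=10^{-16}.
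\]
\emph{In Sections \ref{sec:kneser}--\ref{sec:proof} we assume that $n/k$ exceeds a sufficiently large absolute constant.} Suppose that $v$ is at least a fixed fraction of $n$. Since $\binom{v-1}{k-1} \geq (v/k)^{k-1}$, the number $\binom{v-1}{k-1}$ then exceeds any fixed multiple of $L$, and for $k \geq 3$ any fixed multiple of $Ln/k$. We use this without comment, as well as the inequality $p\binom{n-k}{k} \leq D'$.

Expectations are over a uniform $k$-set $S$, and the \emph{density} of a $k$-graph $\cE$ is $\E\one_\cE=p|\cE|/D$. For a function $f$ on $k$-sets, let $d_f(i)=\sum_{S \ni i}f(S)$. We write $d_\cE$ for the degrees of $\cE$ and $\Delta(\cE)$ for the largest of them.

We recall some facts on the Johnson scheme; see \cite{gm}. The functions on $k$-sets form an orthogonal sum $V_0 \oplus \cdots \oplus V_k$, where $V_0$ consists of the constants and $V_1$ of the functions $y(S)$ with $\sum y_i=0$. The normalized Kneser matrix $K$ is defined by letting $Kf(T)$ be the average of $f$ over the $k$-sets disjoint from $T$. It is symmetric, and its eigenvalue on $V_j$ is
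\begin{equation}
\label{kneser}
(-1)^j\binom kj\Big/\binom{n-k}{j},\qquad\text{of absolute value at most }\Big(\frac{k}{n-k}\Big)^j .
\end{equation}
For $k \leq v \leq n-k$, let $\bar f(W)$ be the average of $f$ over the $k$-subsets of a uniform $v$-set $W$. The map $f \mapsto \bar f$ keeps the spaces $V_j$ orthogonal, and for $f \in V_j$,
\begin{equation}
\label{inclusion}
\E \bar f^{\,2}=\frac{\binom kj\binom{n-v}{j}}{\binom vj\binom{n-k}{j}}\,\E f^2 \leq \Big(\frac kv\Big)^j\,\E f^2 .
\end{equation}

Like \cite{wl}, we use fourth moments. If $\sum y_i=0$, $W$ is a uniform $v$-set, and $s^2=(v/n)\|y\|_2^2$, then
\begin{equation}
\label{moments}
\E\, y(W)^2=\frac{n-v}{n-1}\,s^2,\qquad \E\, y(W)^4 \leq s^2\big(\|y\|_\infty^2+3s^2\big).
\end{equation}
The inequality holds because, by Hoeffding \cite{hoeffding}, sampling with replacement can only increase the mean of a convex function of the sum.

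\begin{lemma}
\label{lem:spectral}
Let $\cE$ be a $k$-graph of density $e$.
\begin{enumerate}
\item[(i)] If $|\cE| \leq \gamma D$, then at most $|\cE|/16$ sets $T$ satisfy $K\one_\cE(T)>\theta p$.
\item[(ii)] If $|\cE| \leq \gamma pD$, then $\E(K\one_\cE)^2 \leq \theta^2p^2e$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} In both cases $e \leq \gamma p$. Let $Z$ be the projection of $\one_\cE$ on $V_1$, and let $\sigma^2=\E Z^2$. By \eqref{moments}, $\E Z^4 \leq 8\sigma^4/p$. H\"older's inequality gives $\sigma^2=\E \one_\cE Z \leq e^{3/4}(8/p)^{1/4}\sigma$, so $\sigma^2 \leq 3\sqrt\gamma\, e$. By \eqref{kneser},
\[
\operatorname{Var}(K\one_\cE) \leq 4p^2\sigma^2+16p^4e \leq \theta^2p^2e/64 .
\]
The mean of $K\one_\cE$ is $e \leq \theta p/2$, so Chebyshev's inequality gives (i). For (ii), add $e^2 \leq \gamma p^2e$ to the variance. \qed

\section{Factors from Eigenvalues}
\label{sec:eigen}

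This section leads to Lemma~\ref{lem:round}, which deals with all degrees that are at least $L$. We first complete a prescribed family fractionally, with degrees slightly too small on half of the vertices and slightly too large on the other half. This imbalance will absorb the rounding error.

\begin{lemma}
\label{lem:dual}
Let $m \geq \gamma pD$ be real, and let $\cA,\cB$ be disjoint $k$-graphs with $|\cA|,|\cB| \leq 4m$ and $m+\Delta(\cB) \leq 0.9D$. Suppose that $\sum b_i=nm$, and that $b_i \geq d_\cA(i)$ and $|b_i-m| \leq m/(2000\sqrt k)$ for all $i$. Then there is a function $f$ with $d_f=b$ such that $f=1$ on $\cA$, $f=0$ on $\cB$, and $0 \leq f \leq 0.995$ elsewhere.
\end{lemma}

\noindent\textbf{Proof.} Put $\mu=m/D$. Consider the functions $f$ that obey the pointwise conditions and have $\E f=\mu$, that is, $\sum d_f(i)=nm$. They form a compact convex set. By the separation theorem, it suffices to find, for each $x \in \mathbb R^n$, such an $f$ with $x\cdot d_f \leq x\cdot b$.

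Let $t=\lfloor 0.01/p\rfloor$, and let $P$ and $Q$ be disjoint sets indexing the $t$ largest and the $t$ smallest entries of $x$. Obtain $y$ from $x$ by lowering the entries on $P$ to their minimum and raising the entries on $Q$ to their maximum. Adding a constant to $x$ does not affect the problem, so assume $\sum y_i=0$. It is now enough to arrange that
\begin{equation}
\label{goals}
d_f \leq b \text{ on } P,\qquad d_f \geq b \text{ on } Q,\qquad y\cdot d_f \leq y\cdot b .
\end{equation}
Let $Z=y(S)$ and $s^2=p\|y\|_2^2$. Both extreme values of $y$ occur at least $t$ times, so $\|y\|_\infty^2 \leq 200s^2$. By \eqref{moments} and H\"older's inequality,
\[
\E Z^4 \leq 203s^4,\qquad \E Z_- \geq \frac{(\E Z^2)^{3/2}}{2(\E Z^4)^{1/2}} \geq \frac{s}{81}.
\]

Let $\Omega$ be the event $S\cap P=\emptyset$. Its probability is at least $0.99$, also conditionally on $i \in S$ for any $i \in Q$. With $w=\min\{0.95,30\mu\}$ and $0 \leq \nu \leq w$, define
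\[
f_0=\one_\Omega\Big(\nu+(w-\nu)\one_{S\cap Q \neq \emptyset}+\frac{\mu}{20}\one_{Z<0}\Big) \leq 0.995 .
\]
Let $f$ be $1$ on $\cA$, $0$ on $\cB$, and $f_0$ elsewhere. For $\nu=0$ we have $\E f \leq (4p+0.3+0.05)\mu<\mu$, and for $\nu=w$ we have $\E f \geq w(0.99-4p)>\mu$. Choose $\nu$ so that $\E f=\mu$.

On $P$ we have $d_f=d_\cA \leq b$. On $Q$ we have
\[
d_f \geq w\big(0.99D-\Delta(\cB)\big) \geq w(m+0.09D) \geq 1.04m \geq b .
\]
Conditioning on $\Omega$ makes $Z$ stochastically smaller, as one sees by replacing the elements of $S \cap P$ with random elements outside $S\cup P$. Given $\Omega$, avoiding $Q$ cannot lower the mean of $Z$, so meeting $Q$ cannot raise it. Hence
\[
\E f_0Z \leq -\frac{\mu}{20}\cdot 0.99\,\E Z_- \leq -\frac{\mu s}{1700}.
\]
The density of $\cA\cup\cB$ is at most $8\mu p$, and $\mu \geq \gamma p$, so
\[
|\E (f-f_0)Z| \leq (8\mu p)^{3/4}\,203^{1/4}s \leq 18\gamma^{-1/4}\sqrt p\,\mu s .
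\]
As $p$ is small, $\E fZ \leq -\mu s/2000$. In other words, $y\cdot d_f \leq -m\|y\|_2/(2000\sqrt p)$. By Cauchy--Schwarz this is at most $\sum y_i(b_i-m)=y\cdot b$, which proves \eqref{goals}. \qed

\medskip

Call a triple $(\cA,\cB,r)$ \emph{feasible} if $\cA$ and $\cB$ are disjoint $k$-graphs and
\begin{itemize}
\item either $\cB=\emptyset$ or the edges of $\cA$ have a common vertex;
\item $1 \leq r \leq |\cA|$, \ $|\cB| \leq 4|\cA|$, \ and \ $|\cA|+\Delta(\cB) \leq 0.9D$;
\item if $|\cA|<\gamma pD$, then $|\cB| \leq |\cA|-r$.
\end{itemize}
For the rest of this section, $[n]=X\cup Y$ is a partition into two parts whose sizes differ by at most one.

\begin{lemma}
\label{lem:complete}
Let $(\cA,\cB,r)$ be feasible and let $0 \leq \eta \leq 1/(4000\sqrt k)$. There are $\cA' \subset \cA$ of size $a \geq \max\{r,|\cA|/2\}$ and a function $0 \leq h \leq 0.995$ with total weight $a(n-k)/k$ that vanishes on $\cA'\cup\cB$ and satisfies
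\[
d_h(v)=\begin{cases}(1-\eta_v)s_v & \text{if } v \in X,\\ (1+\eta_v)s_v & \text{if } v \in Y,\end{cases}
\]
where $s_v=a-d_{\cA'}(v)$ and $\eta/4 \leq \eta_v \leq 2\eta$.
\end{lemma}

\noindent\textbf{Proof.} Suppose first that $|\cA| \geq \gamma pD$, and take $\cA'=\cA$. Put $b_v=a-\eta s_v$ on $X$ and $b_v=a+\eta's_v$ on $Y$, with $\eta'$ chosen so that $\sum b_v=na$. Since $(|X|-k)a \leq \sum_{v\in X}s_v \leq |X|a$, and likewise for $Y$, we have $\eta/2 \leq \eta' \leq 2\eta$. Apply Lemma~\ref{lem:dual} with $m=a$ and let $h=f-\one_\cA$.

Now suppose that $|\cA|<\gamma pD$. Let $\cA'=\{T \in \cA: K\one_\cB(T) \leq \theta p\}$. By Lemma~\ref{lem:spectral}(i), $a \geq |\cA|-|\cB|/16 \geq \max\{r,|\cA|/2\}$. We will complete each edge of $\cA'$ on its complement, in an order that prevents any set from being overloaded.

For a nonempty $\cE \subset \cA'$ of density $e$, let $\Phi(\cE)=\{S: K\one_\cE(S)>p/8\}$. By Lemma~\ref{lem:spectral}(ii), the average of $K(\one_\cE+\one_{\Phi(\cE)})$ over $\cE$ is
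\[
\frac1e\,\E\big[(K\one_\cE)(\one_\cE+\one_{\Phi(\cE)})\big] \leq \theta p+\frac 8p\,\theta^2p^2 \leq 2\theta p .
\]
Choosing edges from last to first, we can therefore list $\cA'$ as $T_1,\ldots,T_a$ so that, with $\cE_i=\{T_1,\ldots,T_i\}$, at most $3\theta D'$ members of $\cB\cup\cE_i\cup\Phi(\cE_i)$ are disjoint from $T_i$.

Apply Lemma~\ref{lem:dual} on the ground set $[n]\setminus T_i$, with $m=D'/2$, with no prescribed edges, and with those members forbidden. After dividing by $D'/2$, we obtain a function $0 \leq g_i \leq 2/D'$ with total weight $(n-k)/k$ that vanishes on $\cB\cup\cE_i\cup\Phi(\cE_i)$. Its degrees are $0$ on $T_i$, $1-\eta$ on $X\setminus T_i$, and a constant between $1+\eta/2$ and $1+2\eta$ on $Y\setminus T_i$.

We claim that $\sum_i g_i(S) \leq 1/4$ for every $S$. If $i$ is the last index with $g_i(S)>0$, then $S \notin \Phi(\cE_i)$. So at most $D'/8$ of $T_1,\ldots,T_i$ are disjoint from $S$, and the claim follows.

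Define recursively $w_i=1-\sum_{j<i}w_jg_j(T_i) \in [3/4,1]$, and put
\[
f=\sum_i w_i(\one_{\{T_i\}}+g_i),\qquad m'=\sum_i w_i,\qquad \tau=\frac{a-m'}{D-m'} \leq \frac14 .
\]
Since $g_j(T_i)=0$ for $j \geq i$, we have $f=1$ on $\cA'$. Also $f=0$ on $\cB$, and $f \leq 1/4$ outside $\cA'$. Set $h=(1-\tau)f+\tau-\one_{\cA'}$. If $\cB \neq \emptyset$, then the $T_i$ have a common vertex, so every $w_i$ is $1$ and $\tau=0$. Thus $h$ always vanishes on $\cA'\cup\cB$. It has the required total weight and lies in $[0,1/2]$. Finally,
\[
d_h(v)-s_v=(1-\tau)\sum_{i:\,v \notin T_i}w_i\big(d_{g_i}(v)-1\big).
\]
The sum has $s_v$ terms, which gives the stated degrees. \qed

\medskip

The next lemma uses the rounding method of Beck and Fiala \cite{bf}.

\begin{lemma}
\label{lem:round}
Let $(\cA,\cB,r)$ be feasible, with $r \geq L$ admissible. Suppose that each vertex of $Y$ lies either in all edges of $\cA$ or in at most a quarter of them. Then there is a $k$-graph $\cG$ with $nr/k$ edges such that
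\[
\cG\cap\cB=\emptyset,\qquad |\cG\cap\cA| \geq r,\qquad d_\cG \leq r \text{ on } X,\qquad d_\cG \geq r \text{ on } Y .
\]
Moreover, a common vertex of the edges of $\cA$ lies in no edge of $\cG\setminus\cA$.
\end{lemma}

\noindent\textbf{Proof.} Apply Lemma~\ref{lem:complete} with $\eta=1/(4000\sqrt k)$, and put $h_1=(r/a)h$ and $\sigma_v=(r/a)s_v$. Let $I=\{v \in X:\sigma_v<16k/\eta\}$. Each vertex of $I$ lies in more than half of the edges of $\cA'$, so $|I| \leq 2k$. Hence $h_1$ has weight at most $32k^2/\eta$ on the sets that meet $I$. Delete this weight, and multiply what remains by the factor $1+\delta$ that restores the total $r(n-k)/k$. Call the result $h_2$. Since $r \geq L$, we have $\delta \leq 32k^2/(\eta r) \leq \eta/8$, and so $h_2 \leq 1$.

If $v \in X\setminus I$, then $d_{h_2}(v) \leq (1-\eta/8)\sigma_v \leq \sigma_v-2k$. If $v \in Y$ and $\sigma_v>0$, then $\sigma_v \geq r/2$, and
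\[
d_{h_2}(v) \geq \sigma_v+\eta r/8-32k^2/\eta \geq \sigma_v+2k .
\]
At all other vertices $d_{h_2}=0$.

We round $f=(r/a)\one_{\cA'}+h_2$. Divide the $k$-sets into two classes, $\cA'$ and its complement. Each class has integer weight, so it does not contain exactly one set of fractional weight. Suppose that $N>0$ sets have fractional weight. At most $N/2$ classes contain such sets, and fewer than $N/2$ vertices lie in more than $2k$ of them. We can therefore vary the fractional weights, keeping the weights of those classes and the degrees of those vertices fixed, until one more weight becomes $0$ or $1$.

Repeating this step produces a $k$-graph $\cG$ in the support of $f$. It has $nr/k$ edges, exactly $r$ of them in $\cA'$, and $|d_\cG-d_f| \leq 2k$. This gives the degree bounds at the vertices of the first two kinds. At any other vertex, only the $r$ edges of $\cG\cap\cA'$ contribute, and all of them do if the vertex is in $Y$. The last assertion holds because $s_v=0$ at a common vertex. \qed

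\section{Factors from Averaging}
\label{sec:averaging}

For degrees below $L$, the rounding error is too large. In this section we build such factors directly, by joining perfect matchings of large vertex sets with a few connecting edges. The goal is Lemma~\ref{lem:diffuse}.

\begin{lemma}
\label{lem:rounds}
Let $\cB$ and $\cF$ be $k$-graphs with $|\cB| \leq D/100$ and $\Delta(\cF) \leq L$. Let $1 \leq r \leq k$, and let $J \subset [n]$ satisfy $|J| \in \{0,r\}$ and $k \mid nr-|J|$. Then some $k$-graph disjoint from $\cB\cup\cF$ has degree $r-1$ on $J$ and degree $r$ elsewhere. In particular, for each admissible $\lambda \leq L$ there is a $\lambda$-factor disjoint from $\cB$.
\end{lemma}

\noindent\textbf{Proof.} Let $J_1,\ldots,J_r$ be the singletons of $J$, or empty sets if $J=\emptyset$. Let $q_i \in [0,k)$ be the residue of $\sum_{j \leq i}(n-|J_j|)$ modulo $k$, so that $q_0=q_r=0$. We will choose ordered $k$-sets $E_0,\ldots,E_r$, with consecutive ones disjoint. For $0<i<r$, let $Q_i$ consist of the first $q_i$ elements of $E_i$ and $R_i$ of the others. Put $R_0=Q_r=\emptyset$. For each $i \geq 1$ we require that
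\begin{itemize}
\item as a set, $E_i$ is not in $\cB\cup\cF$ and differs from $E_0,\ldots,E_{i-1}$;
\item $J_i$ is disjoint from $E_{i-1}\cup E_i$;
\item $\cB$ has density at most $p/8$ among the $k$-subsets of $[n]\setminus(R_{i-1}\cup Q_i)$.
\end{itemize}

We show by induction that at least half of all ordered $k$-sets occur as the last term of a valid sequence $E_0,\ldots,E_i$. Let $\mathcal X$ be the set of possible last terms at step $i-1$, and fix a sequence for each of them. Let $(E,E')$ be a uniform disjoint pair of ordered $k$-sets. The density in the third requirement has mean at most $p/100$, so it exceeds $p/8$ with probability at most $0.08$. The first two requirements fail with a probability that tends to zero with $p$. Thus the probability that $E \in \mathcal X$ and $E'$ does not extend its sequence is less than $0.1$.

Let $\mathcal Y$ be the set of ordered $k$-sets that extend none of the fixed sequences. Average the indicators of $\mathcal X$ and $\mathcal Y$ over orderings and apply \eqref{kneser}. If both sets had measure at least $1/2$, we would get $\Prob(E \in \mathcal X,\,E' \in \mathcal Y) \geq 1/4-p/2>0.1$. This completes the induction.

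The set $W_i=[n]\setminus(J_i\cup R_{i-1}\cup Q_i)$ has size divisible by $k$, and $\cB$ has density at most $p/4$ on it. We choose perfect matchings of $W_1,\ldots,W_r$ in turn, avoiding $\cB$, $\cF$, the edges $E_1,\ldots,E_{r-1}$, and the earlier matchings. For $k \geq 3$, the expected number of forbidden edges in a random perfect matching of $W_i$ is at most
\[
\frac14+\frac{Ln/k+n}{\binom{|W_i|-1}{k-1}}<1 .
\]
For $k=2$, the forbidden graph on $W_i$ has maximum degree at most $|W_i|/4+L+2$, so Dirac's theorem supplies the matching. The $i$th matching, together with $R_{i-1}$ and $Q_i$, partitions $[n]\setminus J_i$. Hence the matchings and $E_1,\ldots,E_{r-1}$ form the required $k$-graph.

For the last assertion, take $r=k/\gcd(n,k)$ and $J=\emptyset$. Apply the lemma $\lambda/r$ times, with $\cF$ the set of edges already used. \qed

\begin{lemma}
\label{lem:diffuse}
If $|\cU| \leq D$ and $\Delta(\cU) \leq (1-\gamma)D$, then for each admissible $\lambda \leq L$ there is a $\lambda$-factor disjoint from $\cU$.
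\end{lemma}

\noindent\textbf{Proof.} Choose absolute constants $\delta$ and $\ell$, with $\delta$ small in terms of $\gamma$ and then $\ell$ large. Let $v=k\lfloor n/((\ell+1)k)\rfloor$. Partition $[n]$ at random into $W_0,W_1,\ldots,W_\ell$, where $|W_1|=\cdots=|W_\ell|=v$. Then $v \leq |W_0| \leq 2n/\ell$. Define the \emph{load} of a vertex set $W$ to be the number of edges of $\cU$ inside $W$, divided by $\binom{|W|-1}{k-1}$. The expected load of $W_0$ is at most $2/\ell$, so this load exceeds $1/100$ with probability at most $200/\ell$.

Write $\one_\cU(S)=e+y(S)+f(S)$, where $\sum y_i=0$ and $f \in V_2\oplus\cdots\oplus V_k$. Then $e \leq p$, and $y(S)$ and $f(S)$ have second moments at most $p$. In particular $\|y\|_2^2 \leq 2$. Conditioning on $i \in S$ gives
\[
y_i=\frac{n-1}{n-k}\Big(\frac{d_\cU(i)}{D}-e\Big) \leq 1-\gamma+2p .
\]
The load of a $v$-set $W$ equals $(v/k)e+y(W)+(v/k)\bar f(W)$. By \eqref{inclusion}, the last term has second moment at most $p$.

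Let $I=\{i:|y_i|>\delta\}$, so that $|I| \leq 2/\delta^2$ and $\sum_{i \in I}|y_i| \leq 2/\delta$. Obtain $y'$ from $y$ by setting the entries on $I$ to zero and then subtracting the mean. By \eqref{moments}, $\E y'(W)^4 \leq (2/\ell)(4\delta^2+6/\ell)$. Consequently, outside an event of probability at most
\[
\frac{4}{\delta^4\ell}+2\Big(\frac8\gamma\Big)^4\Big(4\delta^2+\frac6\ell\Big)+\ell\Big(\frac8\gamma\Big)^2p<\frac12,
\]
each of $W_1,\ldots,W_\ell$ contains at most one vertex of $I$, and both $y'(W_i)$ and $(v/k)\bar f(W_i)$ are at most $\gamma/8$. The load of each such part is then at most
\[
\frac1\ell+(1-\gamma+2p)+\frac{2}{\delta\ell}+\frac\gamma4 \leq 1-\frac\gamma2 .
\]

Fix a partition for which this holds and $W_0$ has load at most $1/100$. For $i \geq 1$, at least $(\gamma/2)\binom{v-1}{k-1} \geq L$ of the perfect matchings in a Baranyai partition of $W_i$ avoid $\cU$. Take $\lambda$ of them. Since $|W_0| \equiv n \pmod k$, Lemma~\ref{lem:rounds} provides a $\lambda$-factor on $W_0$. \qed

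\section{Proofs of Theorems \ref{thm:factor} and \ref{thm:sums}}
\label{sec:proof}

A $k$-graph is \emph{shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. For $i<j$, the shift of \cite{ekr} replaces each edge $R\cup\{j\}$ with $i \notin R$ by $R\cup\{i\}$, unless the latter is already an edge. Finitely many shifts make any $k$-graph shifted.

\begin{lemma}
\label{lem:shift}
Let $\cU'$ be obtained from $\cU$ by a shift. If some $\lambda$-factor avoids $\cU'$, then some $\lambda$-factor avoids $\cU$. The same holds for multifactors.
\end{lemma}

\noindent\textbf{Proof.} Consider the edges of the factor that contain exactly one of $i,j$. If $R\cup\{i\}$ is such an edge, then neither $R\cup\{i\}$ nor $R\cup\{j\}$ lies in $\cU$. If $R\cup\{j\}$ is such an edge, then at most one of these two sets lies in $\cU$. When repetition is not allowed, set aside the pairs for which both sets are in the factor.

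The remaining edges consist of $t$ through $i$ and $t$ through $j$, for some $t$. In each edge of the second kind, change $j$ to $i$ if this is needed to avoid $\cU$. Then change $i$ to $j$ in equally many edges of the first kind. All degrees are preserved. \qed

\begin{lemma}
\label{lem:balance}
Let $\cU$ be shifted, and let $\cG \supset \cU$ have $nm/k$ edges. If, for some $\ell$, we have $d_\cG(i) \leq m$ for $i \leq \ell$ and $d_\cG(j) \geq m$ for $j>\ell$, then $\cU$ is contained in an $m$-factor.
\end{lemma}

\noindent\textbf{Proof.} Unless $\cG$ is an $m$-factor, there are $i \leq \ell<j$ with $d_\cG(i)<m<d_\cG(j)$. Then some $R$ avoiding $i,j$ has $R\cup\{j\} \in \cG$ and $R\cup\{i\} \notin \cG$. As $\cU$ is shifted, $R\cup\{j\} \notin \cU$. Exchange the two sets and repeat. \qed

\medskip

For a shifted $k$-graph $\cU$, put
\[
\cS=\{T \notin \cU: 1 \in T\},\qquad \cR=\{T \in \cU:1 \notin T\}.
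\]
Then
\begin{equation}
\label{star}
\Delta(\cU)=D-|\cS|,\qquad |\cS|-|\cR|=D-|\cU| .
\end{equation}
The degrees of $\cU$ are nonincreasing, and those of $\cS$ are nondecreasing on $\{2,\ldots,n\}$.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:factor}.} The two forms are equivalent by taking complements. Let $\cU$ be the given $k$-graph and put $\lambda=D-m$, which is also admissible. By adding edges and using Lemma~\ref{lem:shift}, we may assume that $|\cU|=m$ and that $\cU$ is shifted. We may also assume $0<m<D$.

\smallskip
\emph{Case 1: $m,\lambda \geq L$.} Choose
\begin{equation}
\label{triples}
(\cA,\cB,r)=\begin{cases}
(\cU,\emptyset,m) & \text{if } m \leq 0.9D,\\
(\cS,\cR,\lambda) & \text{if } m>0.9D \text{ and } |\cS| \leq 0.45D,\\
(\cS_0,\cR,\lambda) & \text{otherwise,}
\end{cases}
\end{equation}
where $\cS_0$ consists of any $\lceil D/4\rceil$ edges of $\cS$. By \eqref{star}, the triple is feasible.

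For the first triple, let $Y$ be the second half of $[n]$. By monotonicity of the degrees, each vertex of $Y$ lies in at most $2p|\cA|$ edges of $\cA$. Lemma~\ref{lem:round} gives $\cG \supset \cU$, and Lemma~\ref{lem:balance} applies to $\cG$.

For the other two triples, let $Y$ be the first half of $[n]$. Vertex $1$ lies in all edges of $\cA$. Every other vertex of $Y$ lies in at most $4p|\cA|$ of them, by monotonicity for $\cS$, and because two vertices lie in at most $pD$ sets for $\cS_0$. Lemma~\ref{lem:round} gives $\cG$ disjoint from $\cU$, and Lemma~\ref{lem:balance} applies to the complement of $\cG$.

\smallskip
\emph{Case 2: $m<L$.} By Lemma~\ref{lem:rounds}, some $m$-factor on $\{k+1,\ldots,n\}$ avoids $\cU$. Apply Lemma~\ref{lem:balance}, with $\ell=k$, to its union with $\cU$.

\smallskip
\emph{Case 3: $\lambda<L$.} If $|\cS| \geq \gamma D$, use Lemma~\ref{lem:diffuse}. If $|\cS| \leq \theta D'$, then by \eqref{star} and Lemma~\ref{lem:rounds} some $\lambda$-factor on $\{2,\ldots,n-k+1\}$ avoids $\cR$. Add $\lambda$ edges of $\cS$ to it, and apply Lemma~\ref{lem:balance} to the complement, with $\ell=n-k+1$.

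We are left with $\theta D'<|\cS|<\gamma D$. Let $r=k/\gcd(n,k)$. It suffices to find an $r$-factor that avoids $\cU\cup\cF$ whenever $\Delta(\cF) \leq L$, since this step can be repeated $\lambda/r$ times. Call $T \in \cS$ \emph{usable} if $T \notin \cF$ and $K\one_\cR(T) \leq \theta p$. By Lemma~\ref{lem:spectral}(i), at most $|\cS|/16+L \leq |\cS|/8$ edges of $\cS$ are not usable.

Call a $(k-1)$-set containing $1$ \emph{rich} if it lies in at least $4k$ edges of $\cS$. Since $\cU$ is shifted, $T\setminus\{u\}$ is rich whenever $u \in T \in \cS$ and $1<u \leq n-5k$. The number of $k$-sets through $1$ with more than $(k-1)/2$ elements above $n-5k$ is at most
\[
2^{k-1}(6p)^{(k-1)/2}D \leq (96p)^{(k-1)/2}D' \leq |\cS|/2,
\]
where we used $D \leq 2^{k-1}D'$. So there are at least $(k-1)|\cS|/4$ pairs $R \subset T$ with $R$ rich and $T \in \cS$. In at most $(k-1)|\cS|/8$ of them $T$ is not usable. Hence some rich $R$ has usable extensions $R\cup\{v_1\},\ldots,R\cup\{v_{2k}\}$.

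An edge of $\cR$ that avoids $R$ is disjoint from at least half of these extensions. Therefore at most $2\theta D'=D'/100$ edges of $\cR$ avoid $R$. Apply Lemma~\ref{lem:rounds} on $[n]\setminus R$ with $J=\{v_1,\ldots,v_r\}$, and add the edges $R\cup\{v_1\},\ldots,R\cup\{v_r\}$. This is the required $r$-factor. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:sums}.} Assume $x_1 \geq \cdots \geq x_n$. Then $\cU=\{S:x(S)>1\}$ is shifted. Let $m=|\cU|$. The result is clear if $m \geq D$, and it follows from $\sum_Sx(S)=D$ if $m=0$. Otherwise apply Lemma~\ref{lem:complete} with $\eta=0$ to the triple \eqref{triples}, whose feasibility did not use $m,\lambda \geq L$. Put $g=1-\one_\cU-h$ for the first triple, and $g=(r/a)(\one_{\cA'}+h)$ for the others. Then $0 \leq g \leq 1$, $g$ vanishes on $\cU$, and all degrees of $g$ equal $D-m$. Thus
\[
\sum_S\min\{x(S)_+,1\} \geq m+\sum_Sg(S)x(S)=D,
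\]
as required. \qed

\section{Proof of Theorem \ref{thm:four}}
\label{sec:four}

We now drop the assumption that $n/k$ is large. We consider sequences of shifted $k$-graphs $\cU$ with $n \to \infty$ and $n \geq 2k$, along which $k/n$ tends to a positive limit. In this section $p$ denotes that limit, and $q=1-p$. We pass to subsequences freely. Put
\[
\varepsilon(\cU)=\min\Big\{\E\big[\one_{S \notin \cU}\,y(S)_+\big] : \textstyle\sum y_i=0,\ \|y\|_2=1\Big\},\qquad \alpha(\cU)=|\cS|/D .
\]

\begin{lemma}
\label{lem:sample}
If $\varepsilon(\cU) \geq \varepsilon$ for a fixed $\varepsilon>0$, then for large $n$ some $k$-multifactor avoids $\cU$.
\end{lemma}

\noindent\textbf{Proof.} By the separation theorem, each zero-sum vector $v$ with $\|v\|_2=\varepsilon$ can be written as $v_i=\E[g(S)(\one_{i \in S}-k/n)]$, where $0 \leq g \leq 1$ and $g$ vanishes on $\cU$. Then $\varepsilon^2=\E[g(S)v(S)] \leq \varepsilon\sqrt{\E g}$, so $\E g \geq \varepsilon^2$. Take $v_i=-v_{n+1-i}=\kappa/\sqrt i$ for $i \leq n/2$, with middle entry zero if $n$ is odd. Here $\kappa \geq \varepsilon/(2\sqrt{\log n})$.

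Draw $n$ sets independently, with probabilities proportional to $g$. Let $1 \leq j<n$ and $j^*=\min\{j,n-j\}$. For each drawn set $S$, the variable $|S\cap[j]|-kj/n$ has mean at least $\kappa\sqrt{j^*}$. By \eqref{moments}, its fourth moment is at most $4(j^*/\varepsilon)^2$. The sum of the $n$ variables is therefore negative with probability $O(\kappa^{-4}n^{-2})=o(1/n)$. So some outcome has degrees satisfying $d(1)+\cdots+d(j) \geq kj$ for all $j$.

If the degrees are not all $k$, let $i$ be the first vertex with $d(i)>k$ and $j$ the first with $d(j)<k$. Then $i<j$. In some drawn set that contains $i$ but not $j$, replace $i$ by $j$. The new set is outside $\cU$, because $\cU$ is shifted, and the inequalities persist. Repeating this gives a $k$-multifactor. \qed

\medskip

We need the following inequality of Iarovikova, Kupavskii, and Tian \cite[Corollary~8]{ikt}. If $N \geq 2r$, $r \geq 2$, and $Y$ is a constant plus the sum of a uniformly chosen $r$-subset of $N$ given real numbers, then
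\begin{equation}
\label{poincare}
\frac{r(N-r-1)}{N(N-1)}\,\E Y_+^2 \leq (\E Y_+)^2-\frac{r}{N-1}\,\E Y\,\E Y_+ .
\end{equation}
Inequalities \eqref{exchange} and \eqref{negative} below are limiting forms of their Lemmas 9 and 10, and the final descent in three stages follows their scheme. Their statements count zero sums as nonnegative. We need to count strictly positive sums, so we give the proofs.

\begin{lemma}
\label{lem:limit}
Suppose that $\varepsilon(\cU) \to 0$ and $|\cU| \leq tD$ for a fixed $t$. Then $t \geq q$. Moreover,
\begin{enumerate}
\item[(i)] if $t=1$ and $p \leq 1/4$, then $\alpha(\cU) \leq 4/9+o(1)$;
\item[(ii)] if $t=0.76$ and $p \leq 1/3$, then $\alpha(\cU) \leq 10/21+o(1)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Let $y$ attain $\varepsilon(\cU)$. List its entries in decreasing order of absolute value, and assume that the $i$th entry tends to $w_i$ for each $i$. Following H\'ajek \cite{hajek}, couple $S$ with a binomial random set $S'$ of density $k/n$ so that one contains the other. Then $\E(y(S)-y(S'))^2=O(n^{-1/2})$. By Lindeberg's theorem, $y(S)$ converges in distribution, jointly with the indicators of any fixed number of leading coordinates, to
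\[
Z=\sum_i w_i(X_i-p)+\xi .
\]
Here the $X_i$ are Bernoulli variables with mean $p$, $\xi$ is a centered and possibly degenerate Gaussian, and all are independent. By \eqref{moments}, first and second moments of positive and negative parts converge as well. In particular $\E Z^2=pq$.

Let $F=\Prob(Z>0)$. For each fixed $\delta>0$ we have $\Prob(S \notin \cU,\ y(S)>\delta) \to 0$. Hence
\begin{equation}
\label{transfer}
F \leq tp,\qquad \alpha(\cU) \leq \Prob(Z \leq 0\mid X_i=1)+o(1)\quad\text{for each } i .
\end{equation}
The second inequality uses that vertex $1$ has the largest degree in $\cU$. Rescale $Z$ so that $\E Z_+=\E Z_-=1$. Cauchy--Schwarz and \eqref{poincare} give
\begin{equation}
\label{basic}
1/F \leq \E Z_+^2 \leq 1/(pq),\qquad \E Z_-^2 \leq 1/(pq).
\end{equation}
Thus $F \geq pq$, and so $t \geq q$.

Let $Z_i^+$ and $Z_i^-$ be $Z$ with its $i$th term set to the larger and the smaller value. Let $u_i$ be that larger value, and let $\pi_i=\Prob(Z_i^- \leq 0<Z_i^+)$. Expanding the factor $Z$ in $\E[Z\one_{Z>0}]=1$ gives $\sum_i pq|w_i|\pi_i \leq 1$, since the Gaussian term is nonnegative. Also
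\[
\E\big[(Z_i^+)_+-(Z_i^-)_+\big] \leq |w_i|\,\Prob(Z_i^+>0)=|w_i|F+u_i\pi_i,
\]
and $\E[\xi Z_+]=F\,\E\xi^2$. Expanding $\E[Z\,Z_+]$ therefore gives $\E Z_+^2 \leq F\,\E Z^2+u$, where $u=\max_i u_i$. By \eqref{transfer} and \eqref{basic},
\begin{equation}
\label{exchange}
\frac1{tp}-1 \leq u+tp\,\E Z_-^2 \leq u+\frac tq .
\end{equation}
In both (i) and (ii), this forces $u>1/q$. Now $pq|w_i|=|\E ZX_i| \leq 1$, so a negative $w_i$ has $u_i=p|w_i| \leq 1/q$. After relabeling, then, $u=qw_1$ with $w_1>0$. Put
\[
z=pqw_1 \in (0,1],\qquad \beta=\Prob(Z_1^+ \leq 0),\qquad A=(Z_1^+)_-,\qquad B=(Z_1^-)_-,\qquad d=\E A .
\]
We have $pd+q\,\E B=1$ and $\E B \geq d+w_1\beta$, so $d \leq 1-z\beta/p$. Applying \eqref{poincare} to the sets through the corresponding vertex gives $pq\,\E A^2 \leq d^2+zd$. Since $B^2-A^2 \leq w_1(A+B)$, we obtain
\begin{equation}
\label{negative}
p\,\E Z_-^2=p\,\E A^2+pq\,\E(B^2-A^2) \leq \frac{d^2+z}{q}+2zd .
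\end{equation}
By \eqref{exchange}, the right side, multiplied by $t$, is at least $(1/t-z)/p-1$.

In (i), suppose that $\beta>4/9$, and put $x=1-16z/9$. Then $0 \leq d<x<1$, and we get
\[
\tfrac34+\tfrac94x \leq \tfrac34+\tfrac38x+\tfrac43x^2,
\]
which is false. In (ii), suppose that $\beta>10/21$, and put $x=1-10z/7$. Again $0 \leq d<x<1$, and we get
\[
0.84+2.1x \leq 0.76\,(1.05+0.35x+1.5x^2),
\]
which is also false. Both conclusions now follow from \eqref{transfer}. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:four}.} Let $\cU$ be the complement of a counterexample. Then $|\cU|<D$ and no $k$-multifactor avoids $\cU$. By Lemma~\ref{lem:shift}, we may assume that $\cU$ is shifted. By \eqref{star}, $|\cR|<|\cS|$. For $T \in \cS$, let $\cU_T$ be the restriction of $\cU$ to $[n]\setminus T$. It is shifted. No $k$-multifactor on $[n]\setminus T$ avoids it, since we could add $k$ copies of $T$.

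Suppose that $n \geq Ck$. Lemma~\ref{lem:diffuse} shows that $|\cS|<\gamma D$. By Lemma~\ref{lem:spectral}(i), some $T \in \cS$ then has $|\cU_T| \leq \theta D'$, contrary to Lemma~\ref{lem:rounds}. So if the theorem fails, there is a sequence of counterexamples with $n \to \infty$ and $k/n \to p \in [1/C,1/4]$. By Lemmas \ref{lem:sample} and \ref{lem:limit}(i), $\alpha:=\alpha(\cU) \leq 4/9+o(1)$.

We find $T \in \cS$ for which $\cU_T$ is small, arguing as in \cite[Claim~17]{ikt}. Work with the $k$-subsets of $\{2,\ldots,n\}$ and their Kneser matrix $K$. Let $H(S)$ be the proportion of $i \in S$ for which $(S\setminus\{i\})\cup\{1\} \in \cS$. Then $0 \leq H \leq 1$ and $\E H=\alpha$. As $\cU$ is shifted, $H\one_\cR=0$. With $\rho=k/(n-k) \leq 1/3$, we have $\E\one_\cR \leq \rho\alpha$, and the average of $|\cU_T|/D'$ over $T \in \cS$ equals $\E[H\,K\one_\cR]/(\rho\alpha)$.

We may replace $K$ by $K+\tau I$ in this expression, where $\tau=(\rho-\rho^2)/2$. By \eqref{kneser}, that matrix has norm at most $(\rho+\rho^2)/2+o(1)$ on functions of mean zero. By Cauchy--Schwarz, the average is at most
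\[
(1+\tau)\alpha+\frac{1+\rho}{2}\sqrt{\rho(1-\rho\alpha)(1-\alpha)}+o(1).
\]
The main term increases with $\rho$, and at $\rho=1/3$ it equals
\[
\frac{10\alpha+2\sqrt{(1-\alpha)(3-\alpha)}}{9} \leq \frac{7+15\alpha}{18} \leq \frac{41}{54}+o(1).
\]
Since $41/54<0.76$, for large $n$ some $\cU'=\cU_T$ has at most $0.76D'$ edges.

The $k$-graph $\cU'$ has $n-k \geq 3k$ vertices. Define $\cS'$ and $\cR'$ from its first vertex. By Lemmas \ref{lem:sample} and \ref{lem:limit}(ii), $|\cS'| \leq (10/21+o(1))D'$, while $|\cS'|-|\cR'| \geq 0.24D'$ by \eqref{star}. Hence $|\cR'| \leq 0.497|\cS'|$ for large $n$. Each edge of $\cR'$ is disjoint from at most $D''=\binom{n-2k-1}{k-1}$ edges of $\cS'$. So some $T' \in \cS'$ gives a shifted $k$-graph $\cU''=\cU'_{T'}$, on $n-2k \geq 2k$ vertices, with at most $0.497D''$ edges.

No $k$-multifactor avoids $\cU''$, so $\varepsilon(\cU'') \to 0$ by Lemma~\ref{lem:sample}. The first assertion of Lemma~\ref{lem:limit} now gives $0.497 \geq 1/2$, a contradiction. \qed

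\end{document}
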